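\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Truncated logarithms of flows by homotopy]
{On truncated logarithms of flows: a proof by homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Driver's global estimates comparing a
time dependent flow on a Riemannian manifold, and its differential, with
the flow of its truncated Magnus logarithm. The two flows are joined by
means of a straight line homotopy in the free nilpotent Lie algebra. The
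error then solves one linear differential equation, and the estimates,
including those for the Baker--Campbell--Hausdorff--Dynkin expansion,
follow from Gronwall's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.1}

Throughout, $M$ is a connected Riemannian manifold without boundary, not
necessarily complete, with distance $d(\cdot,\cdot)$, Levi-Civita
derivative $\nabla$ and curvature tensor $R$. We write $\Gamma(TM)$ for
its smooth vector fields. The tangent bundle carries the Sasaki metric: a
curve $p(s)\in T_{x(s)}M$ has speed
$(|\partial_sx|^2+|\nabla_sp|^2)^{1/2}$. The resulting distance is
$d^{TM}$.

\begin{definition}[Flows and their distances]\label{def.flows}
The \textbf{flow} of a time dependent vector field $Y_t$ is the solution
of $\partial_t\mu^Y_{t,0}=Y_t\circ\mu^Y_{t,0}$ with
$\mu^Y_{0,0}=Id_M$. If $Y$ does not depend on $t$, then
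$e^{tY}:=\mu^Y_{t,0}$. For $f_0,f_1\in C^1(M,M)$, set
\begin{align*}
d_M(f_0,f_1)&:=\sup_{m\in M}d(f_0(m),f_1(m)),\\
d^{TM}_M(f_{0*},f_{1*})&:=\sup_{v\in TM,\ |v|=1}d^{TM}(f_{0*}v,f_{1*}v).
\end{align*}
\end{definition}

The \textbf{logarithm problem} asks for a vector field $X$ with
$\mu^Y_{T,0}=e^X$. It has a formal solution as a series of iterated
brackets, see Magnus \cite{Magnus}, Chen \cite{Chen} and Strichartz
\cite{Strichartz}. The series usually diverges, so one wants to know the
error made by truncating it. Driver \cite[Theorems 1.30 and 1.32]{Driver}
bounded this error uniformly on $M$, both for the flows and for their
differentials, and applied his estimates to rough flows in
\cite{DriverRough}. His bounds involve only the brackets which are kept in
the truncation and one covariant derivative of them. For the
differentials, a second derivative and the curvature also enter.

Related estimates are obtained by Taylor expansion in the literature on
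the log-ODE method, for example \cite{Bailleul,BGLY}. Beauchard, Le
Borgne and Marbach \cite[Section 4.3]{BLM} prove in this way a local, flat
space analogue of Driver's result. These arguments require bounds on
higher derivatives of the driving fields, and so do not give his theorems.

The proof in \cite{Driver} differentiates the exponential of the truncated
logarithm in time. It expands the resulting generator, which involves the
adjoint action of $\operatorname{Diff}(M)$, by repeated integration by
parts. It then estimates the remainder and its covariant derivative, using
iterated integral formulas for functions of $\operatorname{ad}$ and
comparison theorems for flows. Here we deform the control instead, keeping
its truncated logarithm fixed. One identity, Eq.~(\ref{e.E}), then takes
the place of the expansion and of the comparison theorems, and one
submultiplicative norm takes the place of the iterated integrals.

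The deformation is borrowed from Lie theory. Homotopies of Lie algebra
valued paths are used by Duistermaat and Kolk \cite[Chapter 1]{DK} and by
Crainic and Fernandes \cite[Section 1.3]{CF}. For a true Lie algebra
action, such a homotopy leaves the flow unchanged. In our setting the flow
changes by a curvature term, and Proposition \ref{pro.main} is an instance
of the familiar principle that holonomy is controlled by the integral of
curvature, see \cite{RW,CVS}. Related integral formulas for commutators of
flows are in \cite{FR}. What is offered here is the observation that this
principle yields all of Driver's truncation estimates at once. From
\cite{Driver} we take the formulation, the concatenated control in
Eq.~(\ref{e.concat}) and the use of the curvature identity in
Eq.~(\ref{e.q}). None of its results is assumed.

\subsection{Nilpotent Lie algebras and dynamical systems}\label{sec.1.1}

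Fix $d,\kappa\in\mathbb N$.

\begin{definition}[Truncated algebras]\label{def.alg}
Let $\mathcal A:=\bigoplus_{k=0}^\kappa(\mathbb R^d)^{\otimes k}$, with
the tensor product truncated above degree $\kappa$ and with
$[A,B]=\operatorname{ad}_AB:=AB-BA$. We write $A_k$ for the component of
$A$ in degree $k$, and $|A|$ for the Euclidean norm in which the words in
the standard basis of $\mathbb R^d$ are orthonormal. The \textbf{free
nilpotent Lie algebra} $F=\bigoplus_{k=1}^\kappa F_k$ is the Lie
subalgebra of $\mathcal A$ generated by $F_1=\mathbb R^d$.
\end{definition}

\begin{definition}[Truncated logarithms]\label{def.log}
For $\xi\in C^1([0,T],F)$, let $g^\xi:[0,T]\to\mathcal A$ solve
$\dot g^\xi=g^\xi\dot\xi$ with $g^\xi(0)=1$, and let
$C^\xi(t):=\log g^\xi(t)$. Here and below, $\log$ and $\exp$ are given by
their power series, which terminate. The \textbf{homogeneous norms} of
$A\in F$ and of $\dot\xi$ are
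\[
N(A):=\max_{1\le k\le\kappa}|A_k|^{1/k},\qquad
N_T^*(\dot\xi):=\max_{1\le k\le\kappa}
\Big(\int_0^T|\dot\xi_k(t)|\,dt\Big)^{1/k}.
\]
\end{definition}

We use three classical algebraic facts, see \cite{Magnus},
\cite[Chapter 3]{Reutenauer} or \cite[Section 2]{BLM}. First, if $Z\in F$
is a $C^1$ function of a parameter, then
\begin{equation}\label{e.dexp}
e^{-Z}\,\partial e^Z=\sum_{k=0}^{\kappa-1}
\frac{(-\operatorname{ad}_Z)^k}{(k+1)!}\,\partial Z .
\end{equation}
Second, $C^\xi(t)\in F$. Third, for $A,B\in F$, $\log(e^Ae^B)$ is a linear
combination with universal coefficients of $A$, $B$ and their iterated
brackets. This is the Baker--Campbell--Hausdorff--Dynkin (BCHD) theorem.

\begin{definition}[Dynamical systems]\label{def.V}
A \textbf{dynamical system} is a linear map
$V:\mathbb R^d\to\Gamma(TM)$. It extends to a homomorphism on the free Lie
algebra over $\mathbb R^d$. Keeping the degrees at most $\kappa$, we get a
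linear map $F\ni A\mapsto V_A\in\Gamma(TM)$ such that
\begin{equation}\label{e.hom}
V_{[A,B]}=[V_A,V_B]\quad\text{for }A\in F_i,\ B\in F_j,\ i+j\le\kappa .
\end{equation}
\end{definition}

\begin{ass}[$\kappa$-completeness]\label{ass.1}
As in \cite{Driver}, for each continuous $u:[0,T]\to F$ the flow of
$V_{u(t)}$ exists on all of $[0,T]\times M$.
\end{ass}

\begin{notation}[Norms of $V$]\label{not.abh}
For a tensor field $S$, let $|S|_m$ be its operator norm at $m$ and
$|S|_M:=\sup_m|S|_m$. With suprema over $A\in F$ with $|A|=1$, let
\begin{gather*}
a:=\sup_A|V_A|_M,\qquad b:=\sup_A|\nabla V_A|_M,\\
h:=\sup_A\sup_{m\in M}\big(|\nabla^2V_A|_m+|R(V_A,\cdot)\cdot|_m\big).
\end{gather*}
These are $|V^{(\kappa)}|_M$, $|\nabla V^{(\kappa)}|_M$ and
$H_M(V^{(\kappa)})$ in \cite{Driver}. Each is taken to be finite in those
estimates in which it appears.
\end{notation}

\subsection{The approximate logarithm theorems}\label{sec.1.2}

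\begin{notation}\label{not.Q}
The symbol $\lesssim$ means $\le$ up to a factor depending only on
$\kappa$. In $\lesssim_d$ the factor may also depend on $d$. For
$\lambda\ge0$, let $Q_{[m,n]}(\lambda):=\max\{\lambda^m,\lambda^n\}$ and
\begin{align*}
\mathcal K_0(\lambda)&:=ab\,e^{cbQ_{[1,\kappa]}(\lambda)},\\
\mathcal K_1(\lambda)&:=\big(ab+abh\,Q_{[1,\kappa]}(\lambda)+ah+b^2\big)
e^{cbQ_{[1,\kappa]}(\lambda)},
\end{align*}
where $c=c(\kappa)$ is a sufficiently large constant.
\end{notation}

\begin{theorem}[Flows; {\cite[Theorem 1.30]{Driver}}]\label{thm.0}
If $\xi\in C^1([0,T],F)$ and $\lambda=N_T^*(\dot\xi)$, then
\begin{align}
d_M\big(\mu^{V_{\dot\xi}}_{T,0},e^{V_{C^\xi(T)}}\big)
&\lesssim\mathcal K_0(\lambda)\,Q_{[\kappa+1,2\kappa]}(\lambda),
\label{e.0a}\\
d_M\big(\mu^{V_{\dot\xi}}_{T,0},e^{V_{C^\xi(T)}}\big)
&\lesssim_d\mathcal K_0(\lambda)\,\lambda^{\kappa+1}.\label{e.0b}
\end{align}
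If $A,B\in F$ and $\lambda=N(A)+N(B)$, then
\begin{gather}
d_M(e^{V_B},Id_M)\le a|B|\le\sqrt\kappa\,a\,Q_{[1,\kappa]}(N(B)),
\label{e.0c}\\
d_M\big(e^{V_B}\circ e^{V_A},e^{V_{\log(e^Ae^B)}}\big)
\lesssim\mathcal K_0(\lambda)N(A)N(B)\,Q_{[\kappa-1,2\kappa-2]}(\lambda).
\label{e.0d}
\end{gather}
\end{theorem}

\begin{theorem}[Differentials; {\cite[Theorem 1.32]{Driver}}]\label{thm.1}
If $\xi\in C^1([0,T],F)$ and $\lambda=N_T^*(\dot\xi)$, then
\begin{equation}\label{e.1a}
d^{TM}_M\big(\mu^{V_{\dot\xi}}_{T,0*},e_*^{V_{C^\xi(T)}}\big)
\lesssim\mathcal K_1(\lambda)\,Q_{[\kappa+1,2\kappa]}(\lambda).
\end{equation}
If $A,B\in F$ and $\lambda=N(A)+N(B)$, then
\begin{equation}\label{e.1c}
d^{TM}_M(e^{V_B}_*,Id_{TM})\le\big(a+be^{b|B|}\big)|B|
\end{equation}
and
\begin{multline}\label{e.1d}
d^{TM}_M\big([e^{V_B}\circ e^{V_A}]_*,e_*^{V_{\log(e^Ae^B)}}\big)\\
\lesssim\mathcal K_1(\lambda)N(A)N(B)\,Q_{[\kappa-1,2\kappa-2]}(\lambda).
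\end{multline}
\end{theorem}

The constants of Theorem \ref{thm.1} are left unspecified in
\cite{Driver}. Here they are explicit and do not depend on $T$.

\begin{remark}[Comparison with the printed statements]\label{rem.print}
Read literally, the statements in \cite{Driver} need four small
corrections, which have been made above. In each case the uncorrected
assertion is false.
\begin{enumerate}
\item Eq.~(\ref{e.0b}) is printed with a constant depending on $\kappa$
alone. By Eq.~(\ref{e.0a}) this is true for $\lambda\le1$. For
unrestricted $\lambda$ the constant must depend on $d$, see Example
\ref{ex.dim}. (The underlying \cite[Lemma 4.10]{Driver} has the factor
$Q_{[\kappa+1,2\kappa]}$ of Eq.~(\ref{e.0a}).)
\item Eq.~(\ref{e.1d}) is printed with the half open range
$(\kappa-1,2\kappa-2]$, that is, with $Q_{[\kappa,2\kappa-2]}$. This is
the same bound for $\lambda\ge1$, and it fails as $\lambda\to0$, see
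Example \ref{ex.order}.
\item Eq.~(\ref{e.1c}) is the bound stated in
\cite[Corollary 8.5]{Driver}. It is misquoted as $a|B|$ in
\cite[Theorem 1.32]{Driver}, see Example \ref{ex.id}.
\item The factor $\sqrt\kappa$ of Eq.~(\ref{e.0c}) is omitted in
\cite{Driver}. It is needed when $|B_k|=1$ for all $k$.
\end{enumerate}
\end{remark}

Section \ref{sec.2} contains the geometry and Section \ref{sec.3} the
algebra. They are combined in Section \ref{sec.4} to prove both theorems.
The appendix serves only to justify Remark \ref{rem.print}.

\section{Flow estimates along a homotopy}\label{sec.2}

\begin{definition}[Bracket defect]\label{def.Omega}
For $A,B\in F$, let
\[
\Omega(A,B):=V_{[A,B]}-[V_A,V_B]\in\Gamma(TM).
\]
The map $\Omega$ is bilinear and antisymmetric.
\end{definition}

\begin{definition}[Homotopies of controls]\label{def.homotopy}
A \textbf{homotopy} is a pair of maps $\alpha,\beta:[0,1]\times[0,T]\to F$
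such that
\begin{equation}\label{e.MC}
\partial_s\alpha-\partial_t\beta=[\alpha,\beta]
\quad\text{and}\quad\beta(s,0)=\beta(s,T)=0 .
\end{equation}
We require $\alpha(s,t)$ and $\beta(s,t)$ to be polynomials in $s$, with
coefficients which are respectively $C^0$ and $C^1$ in $t$.
\end{definition}

\begin{proposition}[Homotopy estimate]\label{pro.main}
Let $(\alpha,\beta)$ be a homotopy, let $f_s$ be the time $T$ flow of
$t\mapsto V_{\alpha(s,t)}$, and set
\[
\ell:=\sup_s\int_0^T|\alpha|\,dt,\qquad
I_n:=\sup_s\int_0^T|\nabla^n\Omega(\alpha,\beta)|_M\,dt\quad(n=0,1).
\]
Then
\[
d_M(f_0,f_1)\le e^{b\ell}I_0\quad\text{and}\quad
d^{TM}_M(f_{0*},f_{1*})\le e^{3b\ell}\big((1+h\ell)I_0+I_1\big).
\]
\end{proposition}

\begin{proof}
Let $v\in T_mM$ be a unit vector and $\sigma(r)$ a smooth curve with
$\sigma'(0)=v$. Using Assumption \ref{ass.1}, define $x=x(r,s,t)$ by
\[
\partial_tx=V_{\alpha(s,t)}(x),\qquad x(r,s,0)=\sigma(r).
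\]
By smooth dependence on parameters, $x$ is smooth in $(r,s)$, and $x$ and
its $(r,s)$-derivatives are $C^1$ in $t$. This justifies the exchanges of
derivatives below. Consider the following vector fields along $x$:
\[
p:=\partial_rx,\qquad E:=\partial_sx-V_\beta(x),\qquad q:=\nabla_rE .
\]
Since $\nabla$ is torsion free,
\begin{align*}
\nabla_tE&=\nabla_s\big(V_\alpha(x)\big)-\nabla_t\big(V_\beta(x)\big)\\
&=V_{\partial_s\alpha}+\nabla_{E+V_\beta}V_\alpha
-V_{\partial_t\beta}-\nabla_{V_\alpha}V_\beta .
\end{align*}
By Eq.~(\ref{e.MC}), this says that
\begin{equation}\label{e.E}
\nabla_tE=\nabla_EV_\alpha+\Omega(\alpha,\beta).
\end{equation}
Likewise $\nabla_tp=\nabla_r(V_\alpha(x))=\nabla_pV_\alpha$. Applying
$\nabla_r$ to Eq.~(\ref{e.E}) and using
$[\nabla_t,\nabla_r]=R(V_\alpha,p)$ gives
\begin{equation}\label{e.q}
\nabla_tq=\nabla_qV_\alpha+\nabla^2_{p\otimes E}V_\alpha
+R(V_\alpha,p)E+\nabla_p\Omega(\alpha,\beta).
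\end{equation}

All three equations have the form $\nabla_ty=\nabla_yV_\alpha+w$. As
$|\nabla V_\alpha|_M\le b|\alpha|$, Gronwall's inequality in a parallel
frame gives
\[
\sup_t|y(t)|\le e^{b\ell}\Big(|y(0)|+\int_0^T|w|\,dt\Big).
\]
At $t=0$ we have $E=0$ for all $r$, and hence $q=0$. So at $r=0$ we
obtain, in turn,
\[
|p|\le e^{b\ell},\qquad|E|\le e^{b\ell}I_0,\qquad
|q|\le e^{3b\ell}h\ell I_0+e^{2b\ell}I_1 .
\]
At $t=T$ we have $\beta=0$, so $E=\partial_sx$ and
$q=\nabla_r\partial_sx=\nabla_sp$. Thus the curve
$s\mapsto x(0,s,T)=f_s(m)$ has speed $|E|$, and the curve
$s\mapsto p(0,s,T)=f_{s*}v$ has speed at most $|E|+|q|$. Integrating over
$s\in[0,1]$ proves both estimates.
\end{proof}

\section{Estimates in the truncated tensor algebra}\label{sec.3}

\begin{notation}[Weighted norm]\label{not.norm}
Given $\lambda>0$, let $\|A\|:=\sum_{k=0}^\kappa\lambda^{-k}|A_k|$ for
$A\in\mathcal A$. For $n=0,1$, let $\omega_n$ be the least constant such
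that
\[
|\nabla^n\Omega(A,B)|_M\le\omega_n\|A\|\,\|B\|\quad\text{for all }A,B\in F.
\]
\end{notation}

Since $|A_i\otimes B_j|=|A_i||B_j|$, we have $\|AB\|\le\|A\|\,\|B\|$. Also
$\|1\|=1$, and $|A|\le Q_{[1,\kappa]}(\lambda)\|A\|$ for $A\in F$.

\begin{lemma}[The straight line homotopy]\label{lem.line}
Let $\xi\in C^1([0,T],F)$ with $N_T^*(\dot\xi)\le\lambda$, and put
\[
Z(s,t):=(1-s)\,C^\xi(t)+s\,\frac tT\,C^\xi(T),\quad
\alpha:=e^{-Z}\partial_te^Z,\quad\beta:=e^{-Z}\partial_se^Z .
\]
Then $(\alpha,\beta)$ is a homotopy with $\alpha(0,t)=\dot\xi(t)$ and
$\alpha(1,t)=C^\xi(T)/T$. Moreover,
\begin{equation}\label{e.size}
\sup_{s,t}\|\beta\|\lesssim1\quad\text{and}\quad
\sup_s\int_0^T\|\alpha\|\,dt\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~(\ref{e.dexp}), $\alpha$ and $\beta$ take values in $F$ and have
the required regularity. The identity
$\partial_s\partial_te^Z=\partial_t\partial_se^Z$ reads
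$\beta\alpha+\partial_s\alpha=\alpha\beta+\partial_t\beta$, and neither
$Z(s,0)=0$ nor $Z(s,T)=C^\xi(T)$ depends on $s$. This proves
Eq.~(\ref{e.MC}). The values of $\alpha$ at $s=0,1$ follow from
$e^{Z(0,t)}=g^\xi(t)$ and $e^{Z(1,t)}=e^{tC^\xi(T)/T}$.

The hypothesis gives $\int_0^T\|\dot\xi\|\,dt\le\kappa$. Hence
$\|g^\xi\|\le e^\kappa$ by Gronwall's inequality, and
$\|\dot g^\xi\|\le e^\kappa\|\dot\xi\|$. Now $C^\xi$ is a polynomial in
$g^\xi$ which depends only on $\kappa$. So $\|C^\xi\|\lesssim1$ and, by
the product rule, $\|\dot C^\xi\|\lesssim\|\dot\xi\|$. It follows that
$\|Z\|$, $\|\partial_sZ\|$ and $\int_0^T\|\partial_tZ\|\,dt$ are all
$\lesssim1$, and Eq.~(\ref{e.dexp}) then gives Eq.~(\ref{e.size}).
\end{proof}

\begin{lemma}[Size of the defect]\label{lem.defect}
We have
\begin{gather}
\omega_0\le2ab\,Q_{[\kappa+1,2\kappa]}(\lambda),\qquad
\omega_1\le2(ah+b^2)\,Q_{[\kappa+1,2\kappa]}(\lambda),\label{e.om}\\
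\omega_0\lesssim_dab\,e^{bQ_{[1,\kappa]}(\lambda)}\lambda^{\kappa+1}.
\label{e.omd}
\end{gather}
\end{lemma}

\begin{proof}
By Eq.~(\ref{e.hom}), and because $[A_i,B_j]=0$ when $i+j>\kappa$,
\begin{equation}\label{e.sum}
\Omega(A,B)=-\sum_{i,j\le\kappa<i+j}[V_{A_i},V_{B_j}].
\end{equation}
The formula $[X,Y]=\nabla_XY-\nabla_YX$ and the product rule show that
\[
|[V_{A_i},V_{B_j}]|_M\le2ab|A_i||B_j|,\quad
|\nabla[V_{A_i},V_{B_j}]|_M\le2(ah+b^2)|A_i||B_j|.
\]
Writing $|A_i||B_j|=\lambda^{i+j}(\lambda^{-i}|A_i|)(\lambda^{-j}|B_j|)$
and summing gives Eq.~(\ref{e.om}).

For Eq.~(\ref{e.omd}) it only remains to treat $\lambda>1$ and the terms
of Eq.~(\ref{e.sum}) with $i+j>\kappa+1$. In these terms $i,j\ge2$. For
$2\le i\le\kappa$, fix a basis of $F_i$ made of brackets $[w,P]$ with
$w\in F_1$ and $P\in F_{i-1}$. Since
$|V_{[w,P]}|_M=|[V_w,V_P]|_M\le2ab|w||P|$, we get
$|V_{A_i}|_M\lesssim_dab|A_i|$, and likewise for $B_j$. Therefore
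$|[V_{A_i},V_{B_j}]|_M\lesssim_dab^2|A_i||B_j|$. We conclude by noting
that
$b\lambda^{i+j}\le\lambda^\kappa\cdot b\lambda^\kappa
\le\lambda^{\kappa+1}e^{b\lambda^\kappa}$.
\end{proof}

\section{Proof of the approximate logarithm theorems}\label{sec.4}

\begin{proof}[Proof of Theorems \ref{thm.0} and \ref{thm.1}]
If $\lambda=0$, all the flows are the identity. So let $\lambda>0$, and
use this $\lambda$ in Notation \ref{not.norm}.

\smallskip
\textbf{1. General controls.} Apply Proposition \ref{pro.main} to the
homotopy of Lemma \ref{lem.line}. Then $f_0=\mu^{V_{\dot\xi}}_{T,0}$ and
$f_1=e^{V_{C^\xi(T)}}$, and Eq.~(\ref{e.size}) gives
\[
\ell\lesssim Q_{[1,\kappa]}(\lambda)\quad\text{and}\quad
I_n\lesssim\omega_n\quad(n=0,1).
\]
Lemma \ref{lem.defect} now yields Eqs.~(\ref{e.0a}), (\ref{e.0b}) and
(\ref{e.1a}).

\smallskip
\textbf{2. Products of two flows.} Fix once and for all a smooth
nondecreasing function $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$
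on $[1,\infty)$. Take $T=2$ and
\begin{equation}\label{e.concat}
\xi(t):=\varphi(t)A+\varphi(t-1)B,\quad\text{so that}\quad
g^\xi(t)=e^{\varphi(t)A}e^{\varphi(t-1)B}.
\end{equation}
Since $\int_0^2|\dot\xi_k|\,dt=|A_k|+|B_k|\le\lambda^k$ for
$\lambda=N(A)+N(B)$, Lemma \ref{lem.line} applies. Now
$f_0=e^{V_B}\circ e^{V_A}$ and $f_1=e^{V_{\log(e^Ae^B)}}$, and again
$\ell\lesssim Q_{[1,\kappa]}(\lambda)$. Only the bound on $I_n$ has to be
improved. Note that
\begin{equation}\label{e.AB}
\|A\|\le\kappa N(A)/\lambda\le\kappa\quad\text{and}\quad
\|B\|\le\kappa N(B)/\lambda\le\kappa .
\end{equation}

By the BCHD theorem and Eq.~(\ref{e.dexp}), $\alpha$ and $\beta$ are
linear combinations of the brackets of length $1,\dots,\kappa$ in the
letters $A$ and $B$. The coefficients are continuous functions on
$[0,1]\times[0,2]$ which depend only on $\kappa$. Expand
$\Omega(\alpha,\beta)$ into terms $\Omega(P,P')$, where $P$ and $P'$ are
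such brackets. If only one letter occurs in the pair $(P,P')$, then each
of $P,P'$ is that letter or zero, and $\Omega(P,P')=0$ by antisymmetry. If
both letters occur, then $\|P\|\,\|P'\|\lesssim\|A\|\,\|B\|$ by
submultiplicativity and Eq.~(\ref{e.AB}). Hence
\[
I_n\lesssim\omega_n\|A\|\,\|B\|\lesssim\omega_n\lambda^{-2}N(A)N(B).
\]
As $\lambda^{-2}Q_{[\kappa+1,2\kappa]}(\lambda)
=Q_{[\kappa-1,2\kappa-2]}(\lambda)$, Proposition \ref{pro.main} and
Eq.~(\ref{e.om}) give Eqs.~(\ref{e.0d}) and (\ref{e.1d}).

\smallskip
\textbf{3. A single flow.} Let $v\in T_mM$ be a unit vector and
$0\le t\le1$. The curve $e^{tV_B}(m)$ has speed at most $a|B|$. The field
$p(t):=e^{tV_B}_*v$ along it solves $\nabla_tp=\nabla_pV_B$, so
$|p|\le e^{b|B|}$ and $|\nabla_tp|\le b|B|e^{b|B|}$. Integrating in $t$
gives Eq.~(\ref{e.1c}) and the first inequality of Eq.~(\ref{e.0c}). The
second follows from $|B|^2\le\sum_{k=1}^\kappa N(B)^{2k}$.
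\end{proof}

\section{Appendix: Three examples}\label{sec.5}

In each example $M$ is a Euclidean space and the fields $V_A$ are bounded
with bounded derivatives, so Assumption \ref{ass.1} holds.

\begin{example}[The constant in Eq.~(\ref{e.0b}) depends on $d$]
\label{ex.dim}
Let $\kappa=2$, $d=3n$, $\varepsilon=n^{-1/2}$ and
$M=\mathbb R^n\times\mathbb R^2$, with coordinates $(x,y,z)$. Put
$X=\partial_y$ and $Y=\sin(\varepsilon y)\partial_z$. Label the standard
basis of $\mathbb R^d$ as $e_k,e_k',e_k''$ for $1\le k\le n$, and let
\[
V_{e_k}=\partial_{x_k},\qquad V_{e'_k}=\varepsilon\sin(x_k)X,\qquad
V_{e''_k}=\varepsilon\sin(x_k)Y .
\]
Up to sign, the nonzero brackets of two of these fields are
\[
\varepsilon\cos(x_k)X,\qquad\varepsilon\cos(x_k)Y,\qquad
\varepsilon^2\sin(x_k)\sin(x_l)[X,Y].
\]
So for a unit vector $P\in F$,
\[
V_P=w+\phi_1(x)X+\phi_2(x)Y+\phi_3(x)[X,Y],
\]
where $w$ is constant with $|w|\le1$. The Cauchy--Schwarz inequality gives
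$|\phi_i|\le1$ and $|\nabla\phi_i|\le2\varepsilon$. Hence $a\lesssim1$ and
$b\lesssim\varepsilon$.

Take $\xi$ as in Eq.~(\ref{e.concat}) with $A=\sum_k[e_k,e_k']$ and
$B=\sum_k[e_k,e_k'']$. Then $C^\xi(2)=A+B$, and $\lambda=N_2^*(\dot\xi)$
satisfies $\lambda^2=2\sqrt2/\varepsilon$. Thus, for any fixed $c$,
$\mathcal K_0(\lambda)\lambda^3=O(\varepsilon^{-1/2})$. On the invariant
plane $x=0$ we have $V_A=X/\varepsilon$ and $V_B=Y/\varepsilon$. Therefore
$e^{V_B}\circ e^{V_A}$ and $e^{V_{A+B}}$ send the origin to
\[
\varepsilon^{-1}(0,1,\sin1)\quad\text{and}\quad
\varepsilon^{-1}(0,1,1-\cos1),
\]
respectively. The distance between these points is a fixed positive
multiple of $\varepsilon^{-1}$, which is not $O(\varepsilon^{-1/2})$ as
$n\to\infty$.
\end{example}

\begin{example}[The order in Eq.~(\ref{e.1d})]\label{ex.order}
Let $\kappa=d=2$, $M=\mathbb R^2$, $V_{e_1}=\partial_x$,
$V_{e_2}=\cos(x)\partial_y$, $A=\varepsilon e_1$ and $B=\varepsilon e_2$.
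Then $\log(e^Ae^B)=A+B+\frac12[A,B]$, and the two maps in
Eq.~(\ref{e.0d}) send the origin to
\[
(\varepsilon,\varepsilon\cos\varepsilon)\quad\text{and}\quad
\big(\varepsilon,\sin\varepsilon-\tfrac\varepsilon2(1-\cos\varepsilon)\big).
\]
These points are $\varepsilon^3/12+O(\varepsilon^5)$ apart, and
$d^{TM}_M\ge d_M$. With $Q_{[\kappa,2\kappa-2]}$ in place of
$Q_{[\kappa-1,2\kappa-2]}$, the right side of Eq.~(\ref{e.1d}) would be
$O(\varepsilon^4)$.
\end{example}

\begin{example}[The term with $b$ in Eq.~(\ref{e.1c})]\label{ex.id}
Let $\kappa=d=1$, $M=\mathbb R$, $B=e_1$ and $V_B=\sin(x)\partial_x$. The
map $e^{V_B}$ fixes $0$ and has derivative $e$ there. Hence
$d^{TM}_M(e^{V_B}_*,Id_{TM})\ge e-1>1=a|B|$.
\end{example}

\end{document}
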